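\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\title{Complexity growth of piecewise linear\\ surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}
\maketitle

\begin{abstract}
Let $N(f^n)$ be the number of affine pieces of the $n$th iterate of a piecewise linear homeomorphism of a compact surface. We prove that if $N(f^n)=o(n)$, then $N(f^n)$ is either bounded or comparable to $\log n$. The logarithmic rate, which has no counterpart in dimension one, occurs on every surface, but never for an area-preserving map. The proof also describes the maps with bounded or logarithmic growth.
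\end{abstract}

\section{Introduction}

Let $M$ be a compact connected surface, possibly with boundary, with a triangulation $T_0$. A homeomorphism $f$ of $M$ is \emph{piecewise linear} (PL) if $T_0$ has a subdivision each of whose triangles is mapped affinely into a triangle of $T_0$. The least number of triangles in such a subdivision is the \emph{complexity} $N(f)$. A count of this kind was used by Calegari and Rolfsen \cite{CR} to estimate word length in groups of PL homeomorphisms. The sequence $N(f^n)$ grows at most exponentially, and its growth rate is a conjugacy invariant. This paper determines how slowly it can grow.

In several neighbouring settings there is a gap between bounded and linear growth. Novak \cite{No} proved this for the number of discontinuities of an iterated interval exchange. Guelman and Liousse \cite{GL} treated piecewise affine maps of the interval, and Cornulier \cite{Co} treated general piecewise defined maps of the circle. For a birational map of a complex surface, the degrees of the iterates are bounded or grow at least linearly, by Diller and Favre \cite{DF}; see Hasselblatt and Propp \cite{HP} for the analogy between rational and PL maps. Polterovich \cite{Po} found a linear lower bound for the derivatives of the iterates of nontrivial Hamiltonian diffeomorphisms of closed surfaces of positive genus.

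To our knowledge, no such gap was known for PL maps in any dimension greater than one. The one-dimensional arguments use the fact that a nonperiodic orbit meets the singular set finitely often. On a surface the singular set is a graph, and its iterates may cross, overlap and partly cancel at arbitrarily late times.

Bounded and linear growth both occur. The suspension of an irrational rotation of a polygon is a PL map of the sphere with $N(f^n)$ bounded, and the shear $A(x,y)=(x+y,y)$ has linear growth on $\R^2/\Z^2$. The same shear also acts on the annulus
\[ \bigl(\{y\geq 0\}\setminus\{0\}\bigr)\big/\,(z\sim 2z), \]
where it fixes both boundary circles. There its $n$th power winds a transverse segment only about $\log_2 n$ times around. So the one-dimensional dichotomy fails. The main result is that this is the only new rate. We write $a_n\asymp b_n$ if $a_n/b_n$ lies between two positive constants for $n\geq2$.

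\begin{thm}\label{main}
For any PL homeomorphism $f$ of a compact connected surface, exactly one of the following holds:
\begin{itemize}
\item[(i)] $N(f^n)$ is bounded;
\item[(ii)] $N(f^n)\asymp\log n$;
\item[(iii)] $\limsup N(f^n)/n>0$.
\end{itemize}
Case (ii) occurs on every such surface.
\end{thm}

The maps in the first two cases can be described. A \emph{spiral annulus} is a slight generalization of the example above; see Definition \ref{spiral}.

\begin{thm}\label{structure}
Let $M$ be closed and orientable, and let $f$ have infinite order.
\begin{itemize}
\item[(a)] If $N(f^n)$ is bounded, then $M$ is a sphere or a torus, and a power of $f$ belongs to a continuous action of a group $(\R/\Z)^d$ by PL homeomorphisms.
\item[(b)] If $M$ has genus at least two and $N(f^n)=o(n)$, then a power of $f$ is the identity outside finitely many disjoint spiral annuli.
\end{itemize}
\end{thm}

Spiral annuli are dissipative, so the dichotomy is restored for conservative maps.

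\begin{cor}\label{area}
If $f$ preserves a finite measure of full support, then either $N(f^n)$ is bounded or $\limsup N(f^n)/n>0$. On a closed orientable surface of genus at least two, the second alternative holds for every such $f$ of infinite order.
\end{cor}

Section 2 computes the growth on a spiral annulus. Section 3 shows that a map with sublinear growth preserves an affine structure away from finitely many invariant curves. As in Novak's argument \cite{No}, singularities that cancel along an orbit are separated from those that persist. As in Cornulier's \cite{Co}, the former are absorbed into a change of geometric structure. The new step is an averaging argument which shows that the persistent singularities line up along invariant curves. Section 4 classifies the resulting maps, and the stated results are deduced in Section 5.

\section{Logarithmic growth}

Make the triangles of $T_0$ equilateral of side one. A \emph{segment} is a straight segment in a triangle of $T_0$, and a \emph{graph} is a finite union of segments.

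Suppose $M$ is tiled by $s$ triangles with disjoint interiors, each lying in a triangle of $T_0$ and mapped affinely into one. The tiling can be completed to a triangulation without new vertices, so $N(f)=O(s)$ by Euler's formula. Overlaying two tilings gives the second of the relations
\begin{equation}\label{submult}
N(f^{-1})=N(f),\qquad N(fg)\leq C\,N(f)N(g).
\end{equation}
It follows that the three cases of Theorem \ref{main} do not depend on $T_0$, and do not change when $f$ is replaced by a conjugate or a power. Note also that $f$ maps any segment onto a path of at most $N(f)$ segments, which has length at most $N(f)$.

Let $H=\{y>0\}\subset\R^2$ and $A(x,y)=(x+y,y)$. Consider the maps
\begin{equation}\label{hol}
h(x,y)=(\rho x+\kappa y,\ \rho y),\qquad \rho>1,\ \kappa\in\R,
\end{equation}
which commute with $A$. The quotient $(\overline H\setminus\{0\})/\langle h\rangle$ is a compact annulus. The function
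\[ \tau(x,y)=\frac xy-\frac{\kappa}{\rho\log\rho}\,\log y \]
descends to its interior and satisfies $\tau\circ A=\tau+1$. It tends to $+\infty$ at the boundary circle covered by the positive $x$-axis, and to $-\infty$ at the other. Thus the first circle is attracting and the second is repelling.

\begin{defn}\label{spiral}
An open annulus $B\subset M$ is a \emph{spiral annulus} for a PL homeomorphism $F$ if there are PL covering maps $\Phi_\pm\colon H\to B$, with deck groups generated by maps $h_\pm$ of the form \eqref{hol}, such that:
\begin{itemize}
\item $\Phi_\pm\circ A=F\circ\Phi_\pm$;
\item $\Phi_\pm$ extends to a PL map on $H\cup\{y=0,\ \pm x>0\}$;
\item $\Phi_+(x,y)=\Phi_-(x+g(y),y)$ for a PL function $g$ on $(0,\infty)$.
\end{itemize}
Here PL means that there are finitely many pieces on each compact polygon.
\end{defn}

\begin{prop}\label{log}
Suppose $F$ is the identity outside a finite nonempty family of disjoint spiral annuli. Then $N(F^n)\asymp\log n$.
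\end{prop}

\begin{proof}
It suffices to consider one annulus. Write $h=h_+$, so that
\[ h^{-k}(x,y)=\rho^{-k}\bigl(x-k\kappa y/\rho,\ y\bigr). \]
The map $A^n$ takes $\{1\}\times[0,1]$ to the segment from $(1,0)$ to $(1+n,1)$. The projection of this segment stays in a fixed compact collar of the attracting circle, and winds around it $\log_\rho n+O(1)$ times. Its image in $M$ therefore has length at least a constant times $\log n$. This gives the lower bound.

For the upper bound, use the fundamental domain $Y=\{1\leq y\leq\rho\}$. For large $k$, the map $h^{-k}$ takes $Y\cap\{\rho^k\leq x\leq\rho^{k+1}\}$ into the rectangle $[\frac12,2\rho]\times[0,\rho^{1-k}]$. So $\Phi_+$ has $O(1)$ pieces on this set. On $Y$ the function $g$ is bounded and has finitely many pieces, so the same reasoning applies for $x<0$, using $\Phi_-$. Hence $\Phi_+$ has $O(1)$ pieces on any part of $Y$ where $|x|\asymp n$, and $O(\log n)$ pieces on $Y\cap\{|x|\leq n\}$.

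Fix a large constant $C$, and divide $Y\cap\{|x|\leq Cn\}$ into three parts.
\begin{itemize}
\item Where $|x|\leq n/2$ we have $|x+ny|\asymp n$. There $\Phi_+$ has $O(\log n)$ pieces and $\Phi_+A^n$ has $O(1)$.
\item Where $|x+ny|\leq n/2$ the roles are reversed.
\item On the remainder both maps have $O(1)$ pieces.
\end{itemize}
Overlaying these decompositions, we tile the image of $Y\cap\{|x|\leq Cn\}$ by $O(\log n)$ triangles on which $F^n$ is affine.

Finally, a point of $Y$ with $x\geq Cn$ is equivalent under $\langle h\rangle$ to a point of $[\frac12,2\rho]\times[0,\rho^2/Cn]$. On this rectangle $A^n$ moves points by at most $\rho^2/C$. Its image in $M$ is therefore covered by $O(1)$ triangles on which $F^n$ is affine. The same holds for $x\leq-Cn$, using $\Phi_-$, provided $C$ is large. Overlaying boundedly many further triangles multiplies the count by a constant.
\end{proof}

\section{Persistent singularities}

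In this section and the next, $M$ is closed and oriented, $f$ preserves the orientation, and
\[ N(f^n)=o(n). \]
A \emph{ray} is the germ of a segment at one of its endpoints. PL homeomorphisms act on rays, and we begin with the periodic ones.

\begin{lem}\label{ray}
If a power $F$ of $f$ fixes a ray, then it fixes pointwise a segment representing that ray.
\end{lem}

\begin{proof}
Otherwise, after possibly inverting $F$, the ray is expanded by a factor $\nu>1$. Let $\sigma$ be a short initial segment, put $\sigma_0=\sigma\setminus F^{-1}\sigma$, and let $d_j$ be the length of $F^j\sigma_0$. The restriction $F^n|_\sigma$ has $o(n)$ pieces. Hence for all but $o(n)$ of the indices $0\leq j<n$ it is affine on $F^{j-n}\sigma_0\cup F^{j+1-n}\sigma_0$, and then $d_{j+1}=\nu d_j$. For the remaining indices $d_{j+1}/d_j$ is bounded below, since $F^{-1}$ is Lipschitz. So $d_n$ grows exponentially, although $d_n\leq N(F^n)$.
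\end{proof}

A \emph{structure} on $M$ is a subdivision of $T_0$ together with a chart for each of its edges. The chart embeds the two adjacent triangles in $\R^2$, is affine on each of them, and is given up to affine maps. A structure defines an affine atlas away from its vertices, and structures can be pulled back by PL homeomorphisms.

Two structures \emph{agree along a ray} $e$ if their atlases coincide near the points of $e$ that are close to, but different from, its origin. For each $e$ this is an equivalence relation. Given finitely many structures, one obtains another by choosing one of them along each edge of a common subdivision.

\begin{defn}
A \emph{leaf} is a locally injective polygonal curve $\lambda\colon\R\to M$ such that $f^q\lambda(t)=\lambda(t+1)$ for some integer $q\neq0$, its \emph{period}. It is \emph{closed} if $\lambda(\R)$ is the image of a compact interval. It is \emph{slow} if it contains no periodic point and, for every $R$, some iterate $f^i\lambda[0,R]$ is a segment.
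\end{defn}

\begin{prop}\label{regular}
There are a structure $\beta$, an $f$-invariant graph $\Gamma$, and a finite union $\Lambda$ of compact arcs of slow leaves, such that $\beta$ and $f^*\beta$ agree along every ray not contained in $\Gamma\cup\Lambda$.
\end{prop}

The same then holds for any power of $f$, after adding finitely many iterates to $\Lambda$. The proof occupies the rest of the section.

\subsection{Averaging over pairs of times}

Let $\alpha_0$ be the structure given by the equilateral metric, and let $\alpha_i=(f^i)^*\alpha_0$. Choose a subdivision $T_n$ realizing $N(f^n)$. For $i\leq j$ put $T_{ij}=T_{ji}=f^{-i}(T_{j-i})$. The rays along which $\alpha_i$ and $\alpha_j$ disagree are those of a union $\Delta_{ij}$ of edges of $T_{ij}$.

A \emph{passage} at $x$ is an unordered pair of distinct rays at $x$. If $x\in\Delta_{ij}$ is not a vertex of $T_{ij}$, then the two rays of $\Delta_{ij}$ at $x$ form \emph{the passage of $(i,j)$} at $x$. They are opposite for both $\alpha_i$ and $\alpha_j$.

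Choose integers $i,j$ independently and uniformly in $[-m,m)$. For a ray $e$, a point $x$ and a passage $\ell$, set
\begin{align*}
p_m(e)&=\mathbb P(e\subset\Delta_{ij}),\\
v_m(x)&=\mathbb P(x\text{ is a vertex of }T_{ij}),\\
\mu_m(\ell)&=\mathbb P(\ell\text{ is the passage of }(i,j)).
\end{align*}
Applying $f$ to the argument amounts to shifting the range of $i$ and $j$ by one. So if $w_m$ is any of these three functions, then
\begin{equation}\label{shift}
|w_m(f^kz)-w_m(z)|\leq |k|/m,\qquad w_m(z)\leq4\,w_{2m}(f^kz)\quad(|k|\leq m).
\end{equation}
There is a sequence $\varepsilon_m$ decreasing to $0$ such that each of these $T_{ij}$ has at most $\varepsilon_mm$ vertices and at most $\varepsilon_mm$ edges. In particular,
\begin{equation}\label{mass}
\sum_{x\in M}v_m(x)\leq\varepsilon_mm.
\end{equation}

\begin{lem}\label{one}
At every point $x$,
\[ \sum_{\ell\neq\ell'}\mu_m(\ell)\mu_m(\ell')\leq4v_m(x), \]
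where the sum is over ordered pairs of passages at $x$.
\end{lem}

\begin{proof}
Suppose $x$ is not a vertex of $T_{ij}$, $T_{ik}$ or $T_{jk}$, and $(i,j)$ has passage $\ell$. A ray of $\ell$ lies in $\Delta_{ik}$ or $\Delta_{jk}$. A passage is determined by one of its rays together with either of the two structures involved. Hence $\ell$ is also the passage of $(i,k)$ or of $(j,k)$.

Now let $(i,j)$ and $(k,l)$ have passages $\ell\neq\ell'$, and suppose $x$ is a vertex for none of the four mixed pairs. We may assume that $(i,k)$ has passage $\ell$. The triple $i,k,l$ then shows that $(i,l)$ has passage $\ell$. The same triple shows that $(i,k)$ or $(i,l)$ has passage $\ell'$, a contradiction. So $x$ is a vertex for some mixed pair, an event of probability at most $4v_m(x)$.
\end{proof}

Suppose that $\gamma$ is a compact embedded arc of a leaf with initial ray $e$, and that the passages of the leaf at all points of $\gamma$ satisfy $\mu_m\geq\eta$. An edge of $\Delta_{ij}$ containing $e$ follows the leaf until it reaches a vertex or takes a different passage. By Lemma \ref{one},
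\begin{equation}\label{survive}
\mathbb P\left(\begin{array}{c}(i,j)\text{ has the passage of the}\\ \text{leaf at every point of }\gamma\end{array}\right)\geq p_m(e)-\Bigl(1+\frac4\eta\Bigr)\sum_{x\in\gamma}v_m(x).
\end{equation}
For such a pair, $\gamma$ lies in a single edge of $T_{ij}$.

\subsection{Construction of leaves}

Fix the constants
\[ \theta=1/32,\qquad\delta=\theta^2/400,\qquad c=\delta/4, \]
and fix $m_0\geq4$ so large that $\varepsilon=\varepsilon_{m_0}$ satisfies
\[ 40\varepsilon/\theta^2+4\varepsilon/(\delta\theta)<c,\qquad 32\varepsilon/c\leq\delta. \]
A leaf $\lambda$ of period $q$ is \emph{visible at scale $m$} if $|q|\leq cm$ and, for all $t\in[0,1]$, we have $v_m(\lambda(t))\leq2\delta$ and the passage of $\lambda$ at $t$ has $\mu_m\geq\theta$.

\begin{lem}\label{exist}
Every nonperiodic ray $e$ with $p_{m_0}(e)\geq2\theta$ is the initial ray of $\lambda[0,1]$ for some leaf $\lambda$ that is visible at scale $m_0$.
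\end{lem}

\begin{proof}
Write $m=m_0$, and call $x$ \emph{bad} if $v_m(x)>\delta$. Suppose $x$ is not bad and the passages at $x$ have total $\mu_m$-weight $u\geq\theta$. By Lemma \ref{one}, the heaviest one has weight at least $u-4v_m(x)/\theta\geq u-\theta/100$. Call it the \emph{main passage} at $x$.

Let $\mathcal R=\{f^ke:0\leq k\leq cm\}$. From each $e'\in\mathcal R$ we grow a path in the finite graph $\bigcup\Delta_{ij}$. A pair $(i,j)$ \emph{survives} as long as the path lies in a single edge of $\Delta_{ij}$. Initially the survival probability is at least $2\theta-c$. On reaching a point $x$, apply the following rules in order.
\begin{itemize}
\item[(a)] If $x$ is bad, stop.
\item[(b)] Select the main passage at $x$. If following it would bring the survival probability below $3\theta/2$, stop.
\item[(c)] If the outgoing ray belongs to $\mathcal R$, stop. Otherwise continue along it.
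\end{itemize}
In (b), the passages containing the incoming ray have total weight at least $3\theta/2-\delta$. So the main passage exists and contains that ray, and following it lowers the survival probability by at most $5v_m(x)/\theta$. Since some pair survives, the path is embedded, and it must stop.

Two of these paths cannot traverse a segment in the same direction. Otherwise, tracing both back through main passages, we would find that one passes through the initial ray of the other, contrary to (c).

A path stopped by (b) has $\sum v_m(x)\geq\theta^2/20$, summed over the points where it selects a passage. Each point is used in this way by at most two paths. By \eqref{mass}, there are at most $40\varepsilon m/\theta^2$ such paths.

The paths stopped by (a) end in distinct rays based at bad points, each with $p_m\geq\theta$. There are at most $\varepsilon m/\delta$ bad points. So each $\Delta_{ij}$ has at most $2\varepsilon m/\delta+2\varepsilon m$ rays at bad points, and there are at most $4\varepsilon m/(\delta\theta)$ such paths.

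Since $|\mathcal R|>cm$, some path is stopped by (c). It runs from $f^ke$ to $f^{k'}e$, and $k'\neq k$ because it is embedded. Let $\gamma$ be its image under $f^{-k}$, and let $q=k'-k$. The arcs $f^{jq}\gamma$, $j\in\Z$, concatenate to a leaf. By \eqref{shift}, along $\gamma$ we have $\mu_m\geq3\theta/2-c\geq\theta$ and $v_m\leq\delta+c\leq2\delta$. This includes the initial point, whose passage is the image under $f^{-k'}$ of the last passage of the path.
\end{proof}

Let $\lambda$ be a leaf that is not closed. If $\lambda\circ s=\lambda$ for an increasing homeomorphism $s$ of $\R$, then $s$ is the identity. Indeed, its fixed set is open and closed by local injectivity, and if it were empty then $\lambda$ would be closed.

Hence the integers $k$ for which $f^k\lambda=\lambda\circ s_k$, with $s_k$ an increasing homeomorphism, form a group, and $k\mapsto s_k$ is a homomorphism. After reparametrizing, we may assume that the period $q$ generates this group; we then call $\lambda$ \emph{primitive}. This replaces $\lambda[0,1]$ by an initial subarc and does not increase $|q|$, so it preserves visibility.

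\begin{lem}\label{disjoint}
Let $\lambda$ be primitive, not closed, and visible at scale $m$, and let $\gamma=\lambda[0,1]$. Then $\lambda$ is injective on $[-1,2]$, and $f^k\gamma\cap\gamma=\emptyset$ whenever $|k|\leq cm$ and $k\notin\{0,\pm q\}$.
\end{lem}

\begin{proof}
Let $K=\bigcup_{|k|\leq\delta m}f^k\gamma$. By \eqref{shift}, the passages along these arcs have $\mu_m\geq\theta-\delta$, and $v_m\leq3\delta$ on $K$. By Lemma \ref{one}, only one such passage occurs at each point. So $K$ is a one-manifold, possibly with boundary.

If $\lambda(t)=\lambda(t')$ with $-1\leq t<t'\leq2$, then $C=\lambda[t,t']$ is a circle component of $K$, and it contains $\lambda[-1,3]$. Then $f^qC=\lambda[t+1,t'+1]=C$, so $\lambda$ is closed. This proves injectivity.

Now let $\lambda'=f^k\lambda$ with $|k|\leq cm$, and suppose $x=\lambda(t)=\lambda'(t')$ with $t,t'\in[0,1]$. Of two embedded arcs of $K$ with the same initial ray, one is an initial part of the other.

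Suppose $\lambda$ and $\lambda'$ pass through $x$ in opposite directions, and compare $\lambda[t,t+1]$ with the reverse of $\lambda'[t'-1,t']$. Either $f^{-q}x=\lambda(t-1)$ lies on the first arc, or $f^qx=\lambda'(t'+1)$ lies on the second. Both contradict injectivity.

So the directions agree. The arcs $\lambda[t,t+1]$ and $\lambda'[t',t'+1]$ both end at $f^qx$, and therefore coincide. Applying powers of $f^q$ gives $\lambda'=\lambda\circ s_k$ with $s_k(t')=t$. By primitivity $k=jq$ and $s_k$ is translation by $j$. Hence $|j|\leq1$.
\end{proof}

\begin{lem}\label{persist}
Let $e$ be a nonperiodic ray with $p_m(e)\geq2\theta$ for every $m=2^lm_0$, $l\geq0$. Then $e$ lies on a closed leaf or on a slow leaf.
\end{lem}

\begin{proof}
Take $\lambda$ from Lemma \ref{exist}. Assume that it is not closed, make it primitive, and put $\gamma=\lambda[0,1]$.

Suppose $\lambda$ is visible at scale $m=2^lm_0$. By Lemma \ref{disjoint}, no point lies on more than two of the arcs $f^k\gamma$ with $0\leq k\leq cm$. Averaging \eqref{shift} over these $k$ and using \eqref{mass} gives
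\begin{equation}\label{small}
\sum_{x\in\gamma}v_{2m}(x)\leq\frac{8}{cm}\sum_{x\in M}v_{4m}(x)\leq\frac{32\varepsilon_m}{c}\leq\delta.
\end{equation}
The passages along $\gamma$ have $\mu_{2m}\geq\theta/4$ by \eqref{shift}. By \eqref{survive}, they in fact have
\[ \mu_{2m}\geq2\theta-(1+16/\theta)\delta\geq\theta. \]
So $\lambda$ is visible at scale $2m$, and by induction at every scale $2^lm_0$.

Lemma \ref{disjoint} now applies to all $k$. It shows that $\lambda$ is injective and contains no periodic point. Fix $R$. By \eqref{shift} and \eqref{small}, the sum of $v_m$ over $\lambda[0,R]$ tends to $0$ along our scales, while the passages there eventually have $\mu_m\geq\theta/2$. By \eqref{survive}, $\lambda[0,R]$ lies in an edge of some $T_{ij}$ with $i\leq j$. Thus $f^i\lambda[0,R]$ is a segment.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
Put $m_l=2^lm_0$. The rays satisfying $p_{m_l}\geq2\theta$ for all $l\leq r$ are the rays of a graph $H_r$, and these graphs decrease with $r$.

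For each ray $e$ of $H_0$, choose a segment $\sigma_e$ that begins with $e$, as follows. If $e$ lies in every $H_r$, choose $\sigma_e$ to be pointwise fixed by a power of $f$, or contained in a closed or slow leaf. This is possible by Lemmas \ref{ray} and \ref{persist}. Otherwise choose $\sigma_e$ to have no ray in common with some $H_r$. Finitely many $\sigma_e$ cover $H_0$, by compactness. So for some $r$, the graph $H_r$ is covered by finitely many segments of the first kind. The iterates of the periodic segments and of the closed leaves involved form an invariant graph $\Gamma$.

Call an interval $I\subset\Z$ \emph{mixed} for a ray $e$ if no class of structures agreeing along $e$ contains $\alpha_i$ for more than three quarters of the $i\in I$. Define $\beta$ edge by edge on a common subdivision for $\alpha_0,\dots,\alpha_{m_r-1}$. Use the dominant class where $[0,m_r)$ is not mixed, and $\alpha_0$ elsewhere. Two unmixed intervals of length at least $4$ that differ by a unit shift have the same dominant class. Hence, if $\beta$ and $f^*\beta$ disagree along $e$, then $[0,m_r)$ or $[1,m_r+1)$ is mixed for $e$.

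For the same reason, a mixed interval of length $2m\geq8$ contains a mixed interval of length $m$. Otherwise all its subintervals of length $m$, including its two halves, would share one dominant class. We thus obtain nested mixed intervals $I_0\subset\dots\subset I_r$ of lengths $m_0,\dots,m_r$.

Take $k\in I_0$. At least a quarter of the pairs in $I_l\times I_l$ disagree along $e$, and $I_l\subset k+[-m_l,m_l)$. Therefore $p_{m_l}(f^ke)\geq1/16=2\theta$ for all $l\leq r$, which means that $f^ke\subset H_r$. So $\beta$ and $f^*\beta$ agree outside $\bigcup_{0\leq k\leq m_r}f^{-k}H_r$. This set lies in the union of $\Gamma$ and finitely many compact arcs of slow leaves.
\end{proof}

\section{Classification of maps with sublinear growth}

We keep the hypotheses of Section 3, and fix $\beta$, $\Gamma$ and $\Lambda$ as in Proposition \ref{regular}. The following lemma locates the slow leaves.

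\begin{lem}\label{slow}
Let $F$ be a power of $f$, and let $T$ be a subdivision on whose triangles $F$ is affine and in which $\Fix(F)$ is a subcomplex. Suppose that for arbitrarily large $R$ we are given a segment containing distinct points $x,Fx,\dots,F^Rx$ in this order. Then, along a subsequence, there are consecutive points $x_R,Fx_R$ among them that lie in one triangle of $T$ and converge to a nonisolated fixed point of $F$.
\end{lem}

\begin{proof}
Shortening the segments and passing to a subsequence, we may assume that they all lie in one triangle $D$ of $T$, still with $R\to\infty$. Choose $x_R,Fx_R$ at minimal distance. A subsequence converges to a fixed point $z\in D$.

Suppose $z$ is isolated in $\Fix(F)$, so that it is a vertex of $D$. The rays from $z$ to $x,Fx,\dots,F^Rx$ form part of an orbit of $F$ on the circle of rays at $z$. They move monotonically within the angle of $D$, so two consecutive ones make an angle $O(1/R)$. In the limit we obtain a fixed ray at $z$. By Lemma \ref{ray}, $z$ is not isolated, a contradiction.
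\end{proof}

If $F$ is a positive power of $f^{|q|}$, the lemma applies to every slow leaf $\lambda$ of period $q$. The definition supplies the required segments on iterates of $\lambda$. Applying one of the finitely many maps $f^j$, $0\leq j<|q|$, supplies them on $\lambda(\R)$ itself.

\subsection{The case of a periodic ray}

\begin{prop}\label{caseI}
If $f$ has a periodic ray, then some power of $f$ is the identity outside a finite, possibly empty, family of disjoint spiral annuli.
\end{prop}

\begin{proof}
Choose a power $F$ that fixes a ray and whose exponent is divisible by the periods of the leaves in $\Lambda$. By Lemma \ref{ray}, we may also assume that each component of $\Gamma$ is either pointwise fixed or a circle without periodic points. Enlarge $\Lambda$ so that Proposition \ref{regular} holds for $F$.

Let $E$ be the set of nonisolated fixed points of $F$. It is a nonempty compact polyhedron. It is disjoint from $\Lambda$ and from the circles just mentioned, so $F$ is $\beta$-affine at all points of $M\setminus E$ close to $E$.

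\medskip\noindent\emph{Step 1: sectors.}
Near a point $z\in E$, the complement of $E$ is a union of sectors bounded by fixed rays. Develop one of them by $\beta$, with $z$ at the origin and the first side on the positive $x$-axis. Then $F$ is given by a linear map $(x,y)\mapsto(x+by,dy)$ with $d>0$, different from the identity.

The second side is also pointwise fixed, so the angle of the sector is a multiple of $\pi$. The ray at angle $\pi$ is pointwise fixed, so the angle equals $\pi$. If $d\neq1$, the sector contains an invariant ray with expansion factor $d$, contrary to Lemma \ref{ray}. Thus each sector is a half-plane on which $F$ is a nontrivial shear.

\medskip\noindent\emph{Step 2: collars.}
Each component of $M\setminus E$ is therefore the interior of a compact surface whose boundary circles are $\beta$-straight. Develop a collar of such a circle into $\overline H$, in coordinates where $F=A$. The holonomy commutes with $A$ and preserves $H$, so it has the form
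\[ (x,y)\mapsto(\rho x+\kappa y+t,\ \rho y). \]

If $\rho=1$, the horizontal lines near the boundary close up. Then $F^n$ winds a short vertical segment around the collar a number of times proportional to $n$, contradicting $N(F^n)=o(n)$.

So $\rho\neq1$. After translating the origin and possibly inverting, the holonomy has the form \eqref{hol}, and the boundary develops onto a half-axis. A thin collar is then isomorphic to a collar of the attracting or the repelling circle in the model annulus of Section 2. Choose these collars disjoint and bounded by level curves of $\tau$.

The union $B$ of all iterates of an open collar is its \emph{basin}. The chart of the collar extends to a PL covering $\Phi\colon H\to B$ with $\Phi A=F\Phi$. The images of the lines $y=\text{const}$ will be called \emph{horizontals}. Distinct attracting collars have disjoint basins, as do distinct repelling collars.

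\medskip\noindent\emph{Step 3: the two ends of a basin.}
Let $B$ be an attracting basin with chart $\Phi_+$, and fix a horizontal in $B$. It has lifts at arbitrarily small heights $y$. For such a height let $n=\lceil4/y\rceil$.

The arc $\Phi_+([1,2]\times\{y\})$ consists of boundedly many segments and contains about $n/4$ consecutive points of an orbit. Its image under $F^{-n}$ lies on the same horizontal and consists of $o(n)$ segments. On this image $x\leq-2$, so $\tau\to-\infty$ there as $y\to0$.

Apply Lemma \ref{slow}, with $T$ refining the subdivision of $\beta$. We obtain arcs $[x_R,Fx_R]$ of our horizontal that are $\beta$-straight and converge to a point of $E$. They eventually lie in a half-plane sector, where a straight arc from a point to its image is horizontal. The collar containing them cannot be attracting: it would be the collar of $B$, where $\tau$ is bounded below. Hence every horizontal of $B$ is a horizontal of some repelling basin.

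Since $B$ is connected, it lies in a single repelling basin $B'$, with chart $\Phi_-$. By symmetry $B=B'$. The two functions $\tau$ on $B$ differ by an $F$-invariant function, which is bounded because $B/\langle F\rangle$ is compact. So $B$ is the union of its two collars and a compact set, and it is a component of $M\setminus E$. Every component of $M\setminus E$ has a boundary circle, and so is of this form.

\medskip\noindent\emph{Step 4: the transition map.}
Lemma \ref{slow} shows in the same way that each of the finitely many slow leaves carrying $\Lambda$ is a horizontal. The graph $\Gamma$ does not meet $B$. Since $F$ preserves $\beta$ along all other rays, each of $\Phi_\pm$ identifies $\beta$ with the standard structure of $H$ along every ray not contained in these leaves.

Write $\Phi_+=\Phi_-\circ\chi$. Then $\chi$ is a PL homeomorphism of $H$ that takes horizontal lines to horizontal lines. The map $\chi A\chi^{-1}$ is a lift of $F$ preserving each of them, so it equals $A$. Moreover, $\chi$ is affine on the strips between a locally finite family of horizontal lines.

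An affine map commuting with $A$ has the form $(ax+by+t,\ ay)$. By continuity, $a$ is the same on all strips, and $a>0$. After composing $\Phi_-$ with a homothety we have $\chi(x,y)=(x+g(y),y)$. So $B$ is a spiral annulus.
\end{proof}

\subsection{The case of no periodic rays}

\begin{prop}\label{caseII}
Suppose $f$ has no periodic ray. Then $M$ is a sphere or a torus, and $\Gamma$ is a union of disjoint circles. There is a power $F$ of $f$ that preserves each component $S$ of $M$ cut along $\Gamma$, and on each $S$ one of the following holds.
\begin{itemize}
\item[(a)] $S$ is a torus, and $F$ belongs to a transitive action of $(\R/\Z)^2$.
\item[(b)] $F=G\varphi_s$, where $(\varphi_t)$ is a circle action on $S$, and $G$ is a PL homeomorphism that commutes with it and fixes a ray.
\end{itemize}
Both actions are by PL homeomorphisms of uniformly bounded complexity.
\end{prop}

\begin{proof}
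\emph{Step 1: topology.}
By Lemma \ref{slow} there are no slow leaves, so $\Lambda$ is empty. An invariant graph without periodic rays is a union of disjoint circles without periodic points.

Lengths of curves grow sublinearly, so $\|f_*^n\|=o(n)$ on $H_1(M;\R)$. By Kronecker's theorem and the Jordan form, $f_*$ has finite order. Let $F$ be a power acting trivially on homology.

Every fixed point of $F^k$ is isolated and has index one. Indeed, in a conical chart centred at that point, $x-F^k(x)$ is never a nonpositive multiple of $x\neq0$. By the Lefschetz formula, $F^k$ has exactly $2-2\,\mathrm{genus}(M)$ fixed points for every $k\geq1$. So $M$ is a sphere with two periodic points, both fixed by $F$, or a torus with none.

Every invariant closed disc contains a fixed point. Hence each $S^\circ=S\setminus\Fix(F)$ is either a torus or an annulus whose ends are boundary circles or punctures. Passing to a power, we may assume that $F$ preserves each $S$ and each of these ends, and acts trivially on $\pi_1(S^\circ)$.

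\medskip\noindent\emph{Step 2: flows.}
Consider the points of $S$ at which $\beta$ does not extend to an affine chart, with straight boundary if the point is on $\partial S$. They form a finite invariant set, so they are periodic. Thus $S^\circ$ is an affine surface with straight boundary, and $F$ is an automorphism of it.

Let $\operatorname{dev}$ be a developing map on the universal cover. A lift $\widetilde F$ satisfies $\operatorname{dev}\circ\widetilde F=a\circ\operatorname{dev}$ for an affine map $a$, its \emph{affine part}, which commutes with the holonomy. The Zariski closure of the group generated by $a$ and the holonomy is abelian and has finitely many components. Let $Z$ be its identity component.

The Lie algebra $\mathfrak z$ of $Z$ consists of commuting affine vector fields, which descend to $F$-invariant fields on $S^\circ$. The line into which a boundary circle develops is invariant under $a$ and the holonomy, hence under $Z$. The same holds for the point to which a puncture develops. So these fields are tangent to $\partial S$ and linear near the punctures, and they generate flows on $S$.

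The maps of these flows are $\beta$-affine. For small times they move each triangle of a fine subdivision across boundedly many others. With \eqref{submult}, this shows that the time-one maps of a bounded subset of $\mathfrak z$ are PL, with uniformly bounded complexity.

\medskip\noindent\emph{Step 3: good circles.}
Let $C$ be an essential circle in $S^\circ$, or the circle of rays at a puncture. Call $C$ \emph{good} if it is invariant under the flows and under a power of $F$, and $\operatorname{dev}$ is injective on a lift $\widetilde C$. For a circle of rays, injectivity refers to the developed directions. We show that a good circle gives (b).

Pass to a power of $F$, and choose $\widetilde F$ and a nontrivial deck transformation $g$ that preserve $\widetilde C$. For some $k\geq1$, the affine parts of $\widetilde F^k$ and $g^k$ are $\exp X$ and $\exp Y$, with $X,Y\in\mathfrak z$. The time-one maps of the lifted flows of $X$ and $Y$ have the same affine parts. By injectivity they agree with $\widetilde F^k$ and $g^k$ on $\widetilde C$, and hence everywhere.

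So the flow $(\varphi_t)$ of $Y$ is periodic, and it has no rest point on $C$. Since $X$ commutes with $Y$, the fields they induce on $C$ satisfy $X=sY$ for a constant $s$. Then $G=F^k\varphi_{-s}$ fixes $C$ pointwise, and being PL it fixes a ray. Thus (b) holds for $F^k$ and its powers.

A boundary circle is always good. It remains to treat the case $S=M$.

\medskip\noindent\emph{Step 4: the torus.}
Let $d$ be the least dimension of a $Z$-orbit that meets the image of $\operatorname{dev}$. Take such an orbit together with its finitely many translates under the Zariski closure. Orbits are semialgebraic, so the frontier of this set consists of orbits of smaller dimension. Its preimage therefore descends to a compact $d$-dimensional submanifold of $S$, invariant under $F$ and the flows. As there are no periodic points, $d\neq0$.

If $d=2$, the flows generate a transitive abelian group, which is a two-torus. The map $F$ commutes with this group and so belongs to it. This is (a).

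If $d=1$, let $C$ be a component of the submanifold. It is essential, and $\widetilde C$ covers a one-dimensional $Z$-orbit. If that orbit were compact, the Zariski closure would be compact and would preserve the squared distance to a point in some Euclidean metric. This function would descend to $S$ and have no local maximum, which is impossible. So the orbit is homeomorphic to $\R$, and $C$ is good.

\medskip\noindent\emph{Step 5: the sphere.}
Develop one puncture to the origin. Then $a$ and the generator $h$ of the holonomy are linear. The lifted circle of rays at this puncture is identified, by its developed angle, with an open interval $I\subset\R$ on which the deck group acts freely. If $I\neq\R$, a finite endpoint and its translates by $\pi$ are fixed by the deck group. Then $I$ has length at most $\pi$, and the circle of rays is good.

We finish by excluding $I=\R$. Suppose $a$ or $h$ is nonscalar with real eigenvalues. Its eigendirections would then give a finite nonempty $F$-invariant set of rays, which is impossible. So $a$ and $h$ are complex linear for a common complex structure. They are not both the identity, again because there are no periodic rays. Hence the origin is their only common fixed point, and the other puncture also develops to it.

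The radial vector field of $\R^2$ therefore defines a flow on the sphere with finitely many rest points, all of them sources. By the Poincar\'e--Bendixson theorem, an orbit leaving a puncture spirals onto a closed orbit. The holonomy of that closed orbit is complex linear and preserves a ray, so it is a positive scalar. All nearby orbits are then closed, a contradiction.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $N(f^n)=o(n)$. Doubling along the boundary and lifting to the orientation cover change $N(f^n)$ by bounded factors. After passing to a power, we may therefore assume the hypotheses of Section 3.

If $f$ has a periodic ray, Propositions \ref{caseI} and \ref{log} show that $f$ has finite order or $N(f^n)\asymp\log n$.

Otherwise apply Proposition \ref{caseII}. In case (a), $N(F^n|_S)$ is bounded. In case (b), $F^n=G^n\varphi_{ns}$, so $N(F^n|_S)\asymp N(G^n)$ by \eqref{submult}. Thus $G$ has sublinear growth and a fixed ray. The preceding paragraph applies to $G$, on the double of $S$ if $S$ has boundary. So $G$ has finite order or $N(G^n)\asymp\log n$. Adding over the finitely many components $S$ gives (i) or (ii).

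For the last assertion, embed the annulus of the introduction in $M$ by a PL map and extend the shear by the identity. Proposition \ref{log} applies with $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We may assume that $f$ preserves the orientation. In genus at least two, Proposition \ref{caseII} forces $f$ to have a periodic ray. Part (b) then follows from Proposition \ref{caseI}.

In part (a), $f$ has no periodic ray, by Propositions \ref{caseI} and \ref{log}. So Proposition \ref{caseII} applies, and $M$ is a sphere or a torus. By the preceding proof, each $G$ has finite order. Hence a power $F$ of $f$ belongs, on each $S$, to an action of a circle or a two-torus.

The closure of $\langle F\rangle$ in the product of these groups is a compact abelian Lie group. Its elements are limits of powers of $F$, so they match along $\Gamma$ and define PL homeomorphisms of $M$. Some power of $F$ lies in the identity component, which is isomorphic to $(\R/\Z)^d$.
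\end{proof}

\begin{proof}[Proof of Corollary \ref{area}]
The hypothesis passes to powers, doubles and the orientation cover. By Poincar\'e recurrence, it suffices to find an open set of nonrecurrent points in case (ii). In a spiral annulus $B$ of a power of $f$, the function $\tau$ tends to infinity along every orbit, so $B$ is such a set.

Otherwise, after passing to powers and doubling, we have $F=G\varphi_s$ where $G$ has a spiral annulus $B$. The circle action commutes with $G$, so it preserves $\Fix(G)$ and each of its complementary components, including $B$. The functions $\tau\circ\varphi_t-\tau$ are $G$-invariant, and they are uniformly bounded because $B/\langle G\rangle$ is compact. So $\tau(F^nx)\to\infty$ for all $x\in B$.

This excludes case (ii). The second assertion follows from Theorem \ref{structure}(a).
\end{proof}

\end{document}
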